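\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tw}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Deps}{\mathcal{D}^{\epsilon}}

\begin{document}

\title{The Genus Two Partition Function for the Free Fermion Vertex Operator
Superalgebra: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Tuite and Zuevsky that the continuous
orbifold partition function of the rank two fermion vertex operator
superalgebra on two sewn tori is given by an infinite determinant and is
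holomorphic on the sewing domain. No function theory on the sewn surface is
used: convergence follows from the binomial theorem and Cauchy's estimate on
each torus. The determinant formula for the generating function of $n$-point
functions follows from the same computation. We also show that the partition
function can have zeros in the sewing domain, contrary to one clause of the
original statement, and that it has none when the multipliers are $\pm1$.
\end{abstract}

\section{Introduction}
Mason and Tuite \cite{MT1}, \cite{MT2} study genus two partition functions for
vertex operator algebras by pairing the 1-point functions of Zhu \cite{Z} on two
tori. The result is a formal series in a sewing parameter $\epsilon$, whose
convergence has to be proved. Tuite and Zuevsky \cite{TZ2} carried this over to
a Vertex Operator Superalgebra (VOSA). Their main theorem
\cite[Theorem~5.1]{TZ2} states that for the rank two fermion VOSA
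\begin{equation*}
Z^{(2)}\tw{f}{g}(\tau_1,\tau_2,\epsilon)=
Z^{(1)}\tw{f_1}{g_1}(\tau_1)\;Z^{(1)}\tw{f_2}{g_2}(\tau_2)\;\det(I-Q),
\end{equation*}
for an explicit infinite matrix $Q$, and that this is a non-vanishing
holomorphic function on the sewing domain $\Deps$. They obtain the formula by
expanding in minors. The analytic statement is imported from the companion paper
\cite{TZ1}, where it rests on the sewing theory of the period matrix, the
degeneration of the theta function and prime form, and integral equations for
the genus two Szeg\"o kernel. A second route is through bosonization and the
Heisenberg partition function \cite{MT1}, whose holomorphy again depends on
function theory on the sewn surface \cite{MT2}.

\medskip
In this paper the sewn surface is removed from the proof. We begin, as in
\cite{TZ2}, with the genus one formula of \cite{MTZ} and obtain a sum of products
of minors. We then estimate that sum directly. It is unchanged if $\epsilon$ is
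shared unequally between the tori as $\epsilon=\rho_1\rho_2$. The absolute values
of the entries of the matrix attached to one torus then add up to
\begin{equation*}
\frac12\sum_{n\ge1}|E_n|\,(2|\rho|)^n,
\end{equation*}
where the $E_n$ are the Laurent coefficients of the torus Szeg\"o kernel. This is
finite when $2|\rho|$ is less than the shortest period, and these two conditions
on $\rho_1,\rho_2$ describe exactly the domain $\Deps$.

The linear algebra we use is classical. The product bound for minors goes back to
Poincar\'e and von Koch \cite{vK}, and the exterior power description of a
determinant is standard, e.g.\ \cite{Si}. That gluing free fermion blocks yields
Fredholm determinants is also well known, e.g.\ \cite{GM}, \cite{CLT}. Trace
class methods for sewing fermions are developed in \cite{Te}, and a general
convergence theorem for sewn conformal blocks is proved in \cite{G}. We use none
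of these sewing results.

\medskip
One clause of the original theorem needs correction. If ``non-vanishing'' means
not identically zero, or non-zero for small $\epsilon$ (the form announced in the
introduction of \cite{TZ1}), then it is true and is proved below. If it means
that there is no zero in $\Deps$, then it is false in general. We give
counterexamples, and we prove the zero-free statement when the multipliers
are $\pm1$.

\medskip
Sections~2 and~3 set out the definitions and the genus one input. Section~4
contains the proof of the main result, Theorem~\ref{main}, followed by a short
derivation of the generating function. Section~5 concerns zeros and is not needed
for Section~4.

\medskip
Throughout, $\mathbb{H}$ is the upper half plane, $q=e^{2\pi i\tau}$, and $a=1,2$
labels the tori. The symbols $\bk=(k_1<\dots<k_m)$ and $\bl=(l_1<\dots<l_m)$
denote sequences of positive integers of a common length $m\ge0$, and we put
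\begin{equation*}
wt(\bk,\bl)=\sum_{i=1}^m(k_i+l_i-1).
\end{equation*}
For a matrix $A$ we write $A(\bk,\bl)$ for the submatrix with rows $\bk$ and
columns $\bl$. The empty determinant is $1$.

\section{The Torus Szeg\"o Kernel and the Sewing Domain}
\subsection{The Szeg\"o Kernel on a Torus}
For $\tau\in\mathbb{H}$ let $\Lambda=2\pi i(\mathbb{Z}\tau\oplus\mathbb{Z})$, and
let $D(\tau)$ be the length of a shortest non-zero vector of $\Lambda$. For real
$\alpha,\beta$ put $\theta=-e^{-2\pi i\beta}$, $\phi=-e^{2\pi i\alpha}$ and
\begin{equation*}
\vartheta\tw{\alpha}{\beta}(z,\tau)=\sum_{n\in\mathbb{Z}}
e^{i\pi(n+\alpha)^2\tau+(n+\alpha)(z+2\pi i\beta)},\qquad
\vartheta_1=\vartheta\tw{1/2}{1/2}.
\end{equation*}
The function $\vartheta_1$ is odd in $z$, and its zeros are simple and form the
lattice $\Lambda$. As in \cite{TZ2} we assume that $(\theta,\phi)\ne(1,1)$, so
that $\vartheta\tw{\alpha}{\beta}(0,\tau)\ne0$. The Szeg\"o kernel of
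$\mathbb{C}/\Lambda$ is $P_1(x-y)\,dx^{1/2}dy^{1/2}$, where
\begin{equation}\label{P1}
P_1(z)=\frac{\vartheta\tw{\alpha}{\beta}(z,\tau)}
{\vartheta\tw{\alpha}{\beta}(0,\tau)}\,
\frac{\vartheta_1'(0,\tau)}{\vartheta_1(z,\tau)}
=\frac1z-\sum_{n\ge1}E_n(\tau)z^{n-1}.
\end{equation}
The coefficients $E_n$ are the twisted Eisenstein series of \cite{MTZ}. The
function $P_1$ has multipliers $\theta$ and $\phi$ for the periods $2\pi i\tau$
and $2\pi i$, and $zP_1(z)$ is holomorphic in $(z,\tau)$ for $|z|<D(\tau)$. The
binomial theorem gives
\begin{equation}\label{C}
\begin{split}
P_1(x-y)&=\frac1{x-y}+\sum_{k,l\ge1}C(k,l)\,x^{k-1}y^{l-1},\\
C(k,l)&=(-1)^l\binom{k+l-2}{k-1}E_{k+l-1}.
\end{split}
\end{equation}
For $\rho\in\mathbb{C}$ we let $C^{\rho}$ be the matrix with entries
$\rho^{k+l-1}C(k,l)$. Taking factors out of the rows and columns we have
\begin{equation}\label{scale}
\det C^{\rho}(\bk,\bl)=\rho^{wt(\bk,\bl)}\det C(\bk,\bl).
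\end{equation}

\subsection{Two Sewn Tori}
Take two sets of data $\tau_a,\alpha_a,\beta_a$, with matrices $C_a$. The sewing
domain of \cite{MT2} is
\begin{equation*}
\Deps=\left\{(\tau_1,\tau_2,\epsilon)\in\mathbb{H}\times\mathbb{H}\times\mathbb{C}
\ :\ |\epsilon|<\tfrac14D(\tau_1)D(\tau_2)\right\}.
\end{equation*}
Following \cite{TZ1}, \cite{TZ2}, let $\xi=\pm\sqrt{-1}$ and
\begin{equation*}
F_a=C_a^{\sqrt{\epsilon}},\qquad
Q=\begin{pmatrix}0&\xi F_1\\-\xi F_2&0\end{pmatrix},
\end{equation*}
and define $\det(I-Q)$ to be the formal series
$\exp\bigl(-\sum_{n\ge1}\frac1n\Tr\,Q^n\bigr)$. Odd powers of $Q$ have trace zero
and $Q^2=\mathrm{diag}(F_1F_2,F_2F_1)$, so that
\begin{equation}\label{detQ}
\det(I-Q)=\exp\Bigl(-\sum_{n\ge1}\frac1n\Tr\,(F_1F_2)^n\Bigr).
\end{equation}

\section{The Rank Two Fermion VOSA}
\subsection{The Fock Basis and its Dual}
Let $V$ be the rank two fermion VOSA, e.g.\ \cite{Ka}. We use Zhu's square bracket
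vertex operators $Y[\psi^\pm,z]=\sum_n\psi^\pm[n]z^{-n-1}$ for its generators. The
modes anticommute except for
\begin{equation*}
\psi^+[m]\psi^-[n]+\psi^-[n]\psi^+[m]=\delta_{m+n+1,0},
\end{equation*}
and $\psi^\pm[n]\vac=0$ for $n\ge0$. The monomials in distinct modes
$\psi^\pm[-k]$, $k\ge1$, applied to $\vac$ form a basis of $V$. The charge
operator $J$, the zero mode of the Heisenberg vector, counts $\psi^+$ modes minus
$\psi^-$ modes. For the basis vectors of charge zero we choose the ordering
\begin{equation*}
\Psi[\bk,\bl]=\psi^+[-k_1]\psi^-[-l_1]\cdots\psi^+[-k_m]\psi^-[-l_m]\vac .
\end{equation*}

The Li--Zamolodchikov metric used for sewing in \cite{TZ2} is the bilinear form
determined by $\langle\vac,\vac\rangle=1$ and the invariance rule
\begin{equation*}
\langle\psi^\pm[-k]u,v\rangle
=(-1)^{p(u)}\lambda^{-1}\epsilon^{1-k}\langle u,\psi^\pm[k-1]v\rangle
\qquad(k\in\mathbb{Z}),
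\end{equation*}
where $\lambda^2=-\epsilon$ and $p(u)$ is the parity of $u$. Thus a basis monomial
pairs non-trivially only with the one in which $\psi^+$ and $\psi^-$ are
exchanged. If $u$ is even and $\psi^+[k-1]v=\psi^-[l-1]v=0$, then two applications
of the rule give
\begin{equation*}
\langle\psi^+[-k]\psi^-[-l]u,\ \psi^+[-l]\psi^-[-k]v\rangle
=-\epsilon^{1-k-l}\langle u,v\rangle .
\end{equation*}
By induction on $m$, the dual basis vector of $\Psi[\bk,\bl]$ is
\begin{equation}\label{dual}
\overline{\Psi}[\bk,\bl]=(-1)^m\epsilon^{wt(\bk,\bl)}\Psi[\bl,\bk].
\end{equation}

\subsection{Genus One}
Let $\sigma=e^{i\pi J}$, and define automorphisms $f,g$ by
$\sigma f=e^{2\pi i\beta J}$ and $\sigma g=e^{-2\pi i\alpha J}$. The torus 1-point
function of $u\in V$ is the supertrace
\begin{equation*}
Z^{(1)}(u)=\mathrm{STr}_{M_{\sigma g}}
\Bigl(f\,Y_{\sigma g}(e^{zL(0)}u,e^z)\,q^{L(0)-1/24}\Bigr)
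\end{equation*}
over the $\sigma g$-twisted module. It is independent of $z$. It vanishes when $u$
has non-zero charge, since the operator being traced then shifts the charge. The
partition function $Z^{(1)}=Z^{(1)}(\vac)$ equals
$e^{-2\pi i\alpha\beta}\vartheta\tw{\alpha}{\beta}(0,\tau)/\eta(\tau)$, which is
holomorphic and nowhere zero on $\mathbb{H}$. Besides this, the only result on $V$
that we quote is Wick's theorem on the torus \cite[Section~6]{MTZ}:
\begin{equation}\label{wick}
\begin{split}
&Z^{(1)}\bigl(Y[\psi^+,x_1]Y[\psi^-,y_1]\cdots
Y[\psi^+,x_m]Y[\psi^-,y_m]\vac\bigr)\\
&\qquad=Z^{(1)}\det\bigl(P_1(x_i-y_j)\bigr)_{1\le i,j\le m},
\end{split}
\end{equation}
with the right side expanded for $|x_1|>|y_1|>\dots>|y_m|$. Take the coefficient
of $\prod_ix_i^{k_i-1}y_i^{l_i-1}$. In each term of the determinant, each variable
occurs in just one factor. The poles $1/(x_i-y_j)$ therefore produce only
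monomials with a negative exponent, and \eqref{C} gives the known formula
\cite{MTZ}
\begin{equation}\label{onept}
Z^{(1)}(\Psi[\bk,\bl])=Z^{(1)}\det C(\bk,\bl).
\end{equation}

\section{The Genus Two Partition Function}
\subsection{The Determinant Formula and Holomorphy}
Write $Z^{(1)}_a$ for the genus one functions with data $\tau_a,f_a,g_a$. The
genus two partition function is defined in \cite{TZ2} as the formal series in
$\epsilon$
\begin{equation}\label{Z2}
Z^{(2)}=Z^{(2)}\tw{f}{g}(\tau_1,\tau_2,\epsilon)
=\sum_uZ^{(1)}_1(u)\,Z^{(1)}_2(\bar u),
\end{equation}
where $u$ runs over a basis of $V$ and $\bar u$ over the dual basis.

\begin{theorem}\label{main}
Let $(\theta_a,\phi_a)\ne(1,1)$ for $a=1,2$. Then
\begin{equation}\label{formula}
Z^{(2)}=Z^{(1)}_1\,Z^{(1)}_2\,\det(I-Q).
\end{equation}
The series converges absolutely and locally uniformly on $\Deps$. Its sum is
holomorphic in $(\tau_1,\tau_2,\epsilon)$ on $\Deps$, and is non-zero on a
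neighbourhood of the locus $\epsilon=0$.
\end{theorem}

The proof uses two facts about minors. For finite or infinite matrices $A,B$ put
\begin{equation*}
\|A\|=\sum_{k,l}|A(k,l)|,\qquad
\Delta(A,B)=\sum_{m\ge0}(-1)^m\sum_{\bk,\bl}\det A(\bk,\bl)\det B(\bl,\bk).
\end{equation*}

\begin{proposition}\label{minors}
\textup{(a)} For $N\times N$ matrices, $\Delta(A,B)=\det(I-AB)$.

\noindent
\textup{(b)} For any matrix $A$, the absolute values of all its minors add up to
at most $e^{\|A\|}$.
\end{proposition}

\noindent\textbf{Proof.}
(a) The minors of size $m$ are the entries of $\wedge^mA$. The inner sum is thus
$\Tr(\wedge^mA\,\wedge^mB)=\Tr\wedge^m(AB)$, which is the $m$th elementary
symmetric function of the eigenvalues of $AB$.

(b) Each term of each minor is, up to sign, the product of the entries in a finite
set of positions, and no set of positions arises twice. The sum is therefore at
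most $\prod_{k,l}(1+|A(k,l)|)\le e^{\|A\|}$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem~\ref{main}.}
Only basis vectors of charge zero contribute to \eqref{Z2}. By \eqref{dual},
\eqref{onept} and \eqref{scale},
\begin{equation}\label{sum}
\begin{split}
\frac{Z^{(2)}}{Z^{(1)}_1Z^{(1)}_2}
&=\sum_{m\ge0}(-1)^m\sum_{\bk,\bl}\epsilon^{wt(\bk,\bl)}
\det C_1(\bk,\bl)\det C_2(\bl,\bk)\\
&=\Delta(C_1^{\rho_1},C_2^{\rho_2})
\qquad\text{whenever }\rho_1\rho_2=\epsilon .
\end{split}
\end{equation}

First take $\rho_1=\rho_2=\sqrt\epsilon$, so that the sum is $\Delta(F_1,F_2)$.
Both here and in \eqref{detQ}, a term involving an index greater than $N$ is
$O(\epsilon^{N+1})$. Modulo $\epsilon^{N+1}$ we may thus truncate $F_1,F_2$ to
$N\times N$ matrices, and then both expressions equal $\det(I-F_1F_2)$ by
Proposition~\ref{minors}(a). Since $N$ is arbitrary, \eqref{formula} follows.

For convergence, let $r_1,r_2>0$. By \eqref{scale} and
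Proposition~\ref{minors}(b), the finitely many terms of \eqref{sum} with
$wt(\bk,\bl)=n$ have total absolute value at most
\begin{equation}\label{bound}
\Bigl(\frac{|\epsilon|}{r_1r_2}\Bigr)^n
\exp\bigl(\|C_1^{r_1}\|+\|C_2^{r_2}\|\bigr).
\end{equation}
Summing the binomial coefficients in \eqref{C} along $k+l-1=n$ gives
\begin{equation}\label{norm}
\|C^{r}\|=\frac12\sum_{n\ge1}|E_n(\tau)|\,(2r)^n .
\end{equation}
Given a point of $\Deps$, choose $r_a,R_a$ with $|\epsilon|<r_1r_2$ and
$2r_a<R_a<D(\tau_a)$. Cauchy's estimate for $zP_1(z)=1-\sum E_nz^n$ on the circle
$|z|=R_a$ gives $|E_n(\tau)|\le MR_a^{-n}$ on the $a$th torus, with $M$
independent of $n$ and of $\tau$ near $\tau_a$. By \eqref{norm}, the exponential in
\eqref{bound} is bounded near the given point, so \eqref{sum} is dominated there
by a convergent geometric series. Its terms are holomorphic, and hence so is its
sum. Finally, at $\epsilon=0$ we have $Z^{(2)}=Z^{(1)}_1Z^{(1)}_2\ne0$.
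\hfill$\square$

\begin{remark}
The unequal splitting of $\epsilon$ is what yields the whole of $\Deps$. By
\eqref{norm}, the norms $\|F_a\|$ themselves are not both finite once
$|\epsilon|>\frac14\min_aD(\tau_a)^2$.
\end{remark}

\subsection{The Generating Function}
The same computation gives the generating function of \cite[Theorem~5.6]{TZ2}.
The generating form is defined there so as not to depend on how the insertion
points are distributed between the tori. We place them all on the first torus,
omit the half-differentials, and set
\begin{equation*}
G_n=\sum_uZ^{(1)}_1\bigl(Y[\psi^+,w_1]Y[\psi^-,z_1]\cdots
Y[\psi^+,w_n]Y[\psi^-,z_n]u\bigr)\,Z^{(1)}_2(\bar u).
\end{equation*}
Using $P_1$ for the first torus, let $P=(P_1(w_i-z_j))$. Let $H(i,l)$ be
$\epsilon^{l/2-1/4}$ times the coefficient of $y^{l-1}$ in $P_1(w_i-y)$, and let
$\bar H(k,j)$ be $\epsilon^{k/2-1/4}$ times the coefficient of $x^{k-1}$ in
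$P_1(x-z_j)$.

\begin{corollary}
As power series in $\epsilon$,
\begin{equation*}
G_n=Z^{(2)}\det\bigl(P+H(I-F_2F_1)^{-1}F_2\bar H\bigr).
\end{equation*}
\end{corollary}
The $n\times n$ matrix on the right is the expansion of the genus two Szeg\"o
kernel matrix $(S^{(2)}(w_i,z_j))$ given in \cite[Theorem~3.6]{TZ1}. The proof
does not use this identification.

\medskip
\noindent\textbf{Proof.}
Each coefficient is meromorphic in the points and $\det P\not\equiv0$, so we may
assume that $P$ is invertible. Apply \eqref{wick} with $n+m$ pairs of variables,
and extract coefficients in the last $m$ pairs only. This replaces the minor
$\det F_1(\bk,\bl)$ in \eqref{sum} by the bordered minor
\begin{equation*}
\det\begin{pmatrix}P&H(\cdot,\bl)\\ \bar H(\bk,\cdot)&F_1(\bk,\bl)\end{pmatrix}
=\det P\,\det F_1'(\bk,\bl),\qquad F_1'=F_1-\bar HP^{-1}H .
\end{equation*}
The entry $F_1'(k,l)$ is again a multiple of $\epsilon^{(k+l-1)/2}$, so the
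truncation argument applies and gives
$G_n=Z^{(1)}_1Z^{(1)}_2\det P\,\det(I-F_1'F_2)$. Now factor out $I-F_1F_2$ and use
$\det(I+AB)=\det(I+BA)$ to get
\begin{equation*}
\det(I-F_1'F_2)=\det(I-F_1F_2)\,
\det\bigl(I_n+P^{-1}HF_2(I-F_1F_2)^{-1}\bar H\bigr).
\end{equation*}
The result follows from $F_2(I-F_1F_2)^{-1}=(I-F_2F_1)^{-1}F_2$.
\hfill$\square$

\section{Zeros of the Partition Function}
It remains to decide whether $Z^{(2)}$ can vanish away from $\epsilon=0$.

\begin{theorem}\label{zeros}
\textup{(i)} Fix $\tau_1,\tau_2\in\mathbb{H}$. If both $(\alpha_a,\beta_a)$ are
sufficiently close to $(\frac12,\frac12)$, but not equal to it, then $Z^{(2)}$
vanishes at some point $(\tau_1,\tau_2,\epsilon)\in\Deps$.

\noindent
\textup{(ii)} If $\theta_a,\phi_a\in\{\pm1\}$ and $(\theta_a,\phi_a)\ne(1,1)$ for
$a=1,2$, then $Z^{(2)}$ has no zero in $\Deps$.
\end{theorem}

\noindent\textbf{Proof of (i).}
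On either torus let $(\alpha,\beta)\to(\frac12,\frac12)$, and put
$t=\vartheta\tw{\alpha}{\beta}(0,\tau)/\vartheta_1'(0,\tau)$. Then $t\ne0$ and
$t\to0$. Fix $0<R<D(\tau)$. By \eqref{P1},
\begin{equation*}
t-\sum_{n\ge1}tE_nz^n
=\frac{z\,\vartheta\tw{\alpha}{\beta}(z,\tau)}{\vartheta_1(z,\tau)}
\longrightarrow z
\end{equation*}
uniformly for $|z|\le R$. Hence $tE_1\to-1$ and $|t^nE_n|\le M|t|^{n-1}R^{-n}$ for
a constant $M$. It follows that $C^t(1,1)\to1$, that every other entry of $C^t$
tends to $0$, and, by \eqref{norm}, that $\|C^{2|t|}\|$ stays bounded.

Now put $\epsilon=st_1t_2$ with $|s|\le2$. These points lie in $\Deps$ once
$t_1,t_2$ are small. The series \eqref{sum} is $\Delta(C_1^{st_1},C_2^{t_2})$, and
it converges term by term to $1-s$. By \eqref{bound} with $r_a=2|t_a|$, its terms
of weight $n$ are bounded in total by a constant times $2^{-n}$. Therefore
\begin{equation*}
\frac{Z^{(2)}(\tau_1,\tau_2,st_1t_2)}{Z^{(1)}_1Z^{(1)}_2}\longrightarrow1-s
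\end{equation*}
uniformly for $|s|\le2$. Hurwitz's theorem gives a zero near $s=1$.
\hfill$\square$

\begin{remark}
These zeros agree with bosonization \cite{MT1}, \cite{TZ2}, by which $Z^{(2)}$ is
a non-zero multiple of a genus two theta constant. The genus two Szeg\"o kernel,
on which the argument of \cite{TZ1} is based, is not defined where that theta
constant vanishes.
\end{remark}

Part (ii) reflects the classical fact that the even theta constants of a genus two
curve are non-zero. We give a direct proof, using the familiar idea that a zero of
the determinant produces a holomorphic section, cf.\ \cite{SW}.

\medskip
\noindent\textbf{Proof of (ii).}
Suppose that $Z^{(2)}=0$ at a point of $\Deps$, so that $\epsilon\neq0$. Choose
$\rho_1\rho_2=\epsilon$ and $0<\kappa<1$ with $2|\rho_a|/\kappa<D(\tau_a)$, and put
$A_a=C_a^{\rho_a}$. As $\|A_a\|<\infty$, the truncations of $A_a$ converge to it in
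trace norm on $\ell^2$. The Fredholm determinant $\det(I-A)$ is continuous in
trace norm, and vanishes only if $I-A$ has a non-zero kernel
\cite[Chapter~3]{Si}. By Proposition~\ref{minors} and \eqref{sum} we thus have
$\det(I-A_1A_2)=\Delta(A_1,A_2)=0$, and there are non-zero $u,v\in\ell^2$ with
\begin{equation}\label{null}
u=A_1v,\qquad v=A_2u .
\end{equation}
Since $\sum_l|A_a(k,l)|\le\kappa^k\|C_a^{\rho_a/\kappa}\|$, both $u_k$ and $v_k$
are $O(\kappa^k)$.

Let $p_a(z)=\rho_aP_1(\rho_az)$, formed from the $a$th torus. Its lattice
$L_a=\rho_a^{-1}\Lambda_a$ has minimal length greater than $2/\kappa$, and its
multipliers form a non-trivial character $\chi_a:L_a\to\{\pm1\}$. Let $p_{a,l}(x)$
be the coefficient of $y^{l-1}$ in $p_a(x-y)$, and define
\begin{equation*}
s_1(x)=\sum_{l\ge1}v_l\,p_{1,l}(x),\qquad
s_2(x)=\sum_{k\ge1}u_k\,p_{2,k}(x).
\end{equation*}
By Cauchy's estimate, $s_a$ is holomorphic where $\mathrm{dist}(x,L_a)>\kappa$,
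and it has multiplier $\chi_a$. For $\kappa<|x|<1/\kappa$ we find from \eqref{C}
that $p_{a,l}(x)=x^{-l}+\sum_kA_a(k,l)x^{k-1}$. Hence \eqref{null} gives
\begin{equation*}
s_1(x)=\sum_lv_lx^{-l}+\sum_ku_kx^{k-1}\not\equiv0,\qquad
s_2(x)=x^{-1}s_1(1/x).
\end{equation*}
Choose $r\in(\kappa,1/\kappa)$ such that $s_1$ has no zero on $|x|=r$, and let $n$
be its winding number on that circle. The winding number of $s_2$ on $|x|=1/r$ is
then $-1-n$. Each $s_a'/s_a$ is $L_a$-periodic, so we may apply the argument
principle to the tori $\mathbb{C}/L_a$ with the discs bounded by these circles
removed. It shows that $s_1$ has $-n$ zeros there and $s_2$ has $n+1$. In total
there is exactly one zero.

On the other hand, $p_a$ is odd, since $\vartheta\tw{\alpha_a}{\beta_a}$ is even
for these multipliers. Thus $A_a(k,l)=0$ whenever $k+l$ is even, and \eqref{null}
splits according to the parity of the indices. We may therefore choose the
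solution so that one of $u,v$ is supported on even indices. Since $p_{a,l}$ is an
even function for even $l$, one of the functions $s_a$ is then even. If
$\omega\in L_a$ has $\chi_a(\omega)=-1$, this function satisfies
\begin{equation*}
s_a(\omega/2)=-s_a(-\omega/2)=-s_a(\omega/2)=0 .
\end{equation*}
There are two such half-periods on $\mathbb{C}/L_a$. Both are at distance greater
than $1/\kappa$ from $L_a$, and so lie outside the removed disc. This gives at
least two zeros, a contradiction. \hfill$\square$

\end{document}
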